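\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\df}{\coloneqq}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\un}{\mathbf 1}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hrho}{\widehat\rho}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Swarm dynamics for global optimisation with finitely many particles}
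\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the swarm algorithms for the global minimisation of a function $U$, introduced by Bolte, Miclo and Villeneuve on compact manifolds and by Le and Miclo on finite sets. Unlike simulated annealing, they allow the inverse temperature $\beta_t$ to grow like a power of time, but this was only known for their mean-field limits. We analyse the particle systems themselves.
On finite sets, with an entropy of exponent $m<0$, we show that the critical number of particles is $\beta_t^{1/(1-m)}$. Above this order (times a logarithm, for some of the Markov interpretations), the swarm concentrates on the global minima at the mean-field rate, for every landscape and every initial configuration. Below it, there is a landscape on which all but a bounded number of particles gather in a wrong well. In particular, a large swarm of fixed size may find the global minimum and later abandon it.
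On a compact manifold of any dimension and for any $C^2$ function $U$, we prove that the swarm driven by a kernel density estimate converges to the global minima at a polynomial rate, with overwhelming probability, under polynomial schedules for the temperature, the bandwidth and the population.
\end{abstract}

\section{Introduction}

Simulated annealing finds the global minima of a general function $U$ only if its inverse temperature grows at most logarithmically, see Hajek \cite{Hajek}, Holley and Stroock \cite{HS} and Holley, Kusuoka and Stroock \cite{HKS}. Running independent copies does not reduce the proportion of them that a faster schedule leaves in the wrong wells. The swarm algorithms of Bolte, Miclo and Villeneuve \cite{BMV} and of Le and Miclo \cite{LM} aim to beat this limitation by making the copies interact locally. Their convergence theorems concern an infinite population. Here we ask whether a finite swarm achieves the same, and how large it has to be.

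We first recall the setting of \cite{LM}. A \emph{landscape} is a finite set $V$, together with an irreducible Markov generator $L$, reversible for a probability $\ell$, and a function $U:V\to\RR$. The set of global minimisers of $U$ is $\cM(U)$. For $m<1$, $m\neq0$, let $\varphi$ be the convex function on $(0,\infty)$ determined by
\begin{equation}\label{phi}
\varphi(1)=\varphi'(1)=0,\qquad \varphi''(r)=(r\wedge1)^{m-2}.
\end{equation}
On finite sets we take $m<0$, as in \cite{LM}, and we write
\[
p\df1-m>1,\qquad \theta(s,t)\df\frac{s-t}{\varphi'(s)-\varphi'(t)}.
\]
The function $\theta$ is extended by continuity, so that $\theta(s,s)=1/\varphi''(s)$ and $\theta(s,0)=\theta(0,s)=0$. For $\beta\ge0$ and a probability density $\rho$ with respect to $\ell$, two generators are given, for $x\ne y$ and $\rho(x)>0$, by
\begin{align}
L_{\beta,\rho}(x,y)&\df\frac{L(x,y)}{\rho(x)}\Big(\rho(x)-\rho(y)+\beta\,\theta(\rho(x),\rho(y))\,(U(x)-U(y))\Big)_+,\label{genL}\\
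Q_{\beta,\rho}(x,y)&\df\frac{L(x,y)}{\rho(x)}\Big(\rho(x)+\beta\,\theta(\rho(x),\rho(y))\,(U(x)-U(y))_+\Big).\label{genQ}
\end{align}
For $a\in[0,1]$, put $A_{\beta,\rho}\df(1-a)L_{\beta,\rho}+aQ_{\beta,\rho}$. The mean-field equation
\begin{equation}\label{mf}
\dot\mu_t=\mu_tA_{\beta_t,\rho_t},\qquad\rho_t\df\mu_t/\ell,
\end{equation}
does not depend on $a$. It is a gradient descent for $\mathcal U_\beta(\rho)\df\int(\beta U\rho+\varphi(\rho))\,d\ell$. It is proved in \cite{LM} that if $\mu_0$ is positive and $\beta_t=(t_0+t)^\alpha-1$, with $t_0\ge1$ and $0<\alpha\le(p-1)/(2p)$, then $\mu_t$ stays positive and $\mu_t[V\setminus\cM(U)]=O(\beta_t^{-1/p})$.

The algorithm that one actually runs replaces $\mu_t$ by the empirical measure $\hmu_t$ of $N_t$ particles: each of them jumps according to $A_{\beta_t,\hmu_t/\ell}$. This system is simulated in \cite{LM}, where $a=0$ performs best, and its analysis is left open. We consider the schedules
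\begin{equation}\label{sched}
\beta_t\df(t_0+t)^\alpha-1,\qquad N_t\df\lfloor N_0(1+t)^\gamma\rfloor,
\end{equation}
with $t_0\ge1$, $\alpha>0$, $\gamma\ge0$ and an integer $N_0\ge1$. The system of \cite{LM} is the case $\gamma=0$. The initial positions are arbitrary, and each new particle is placed by an arbitrary non-anticipating rule. In our first two results, the constants $c,C>0$ depend only on the landscape and on $m,t_0,\alpha,\gamma$.

\begin{theorem}\label{thA}
Let $m<0$, $0<\alpha<p$ and $a\in[0,1]$. For every landscape there are $c,C>0$ such that, at any time $t\ge C$ for which
\begin{equation}\label{enough}
N_t\ \ge\ C\,\beta_t^{1/p}\,\ln(2+aN_t),
\end{equation}
we have
\[
\forall\,z\ge0,\qquad\PP\Big[\hmu_t[V\setminus\cM(U)]\ge C\beta_t^{-1/p}+z\Big]\ \le\ \exp(-cN_tz).
\]
\end{theorem}

For $a=0$, an error $\epsilon$ is thus reached with $O(1/\epsilon)$ particles. The order $\beta_t^{1/p}$ cannot be lowered.

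\begin{theorem}\label{thB}
For every $m<0$ there is a landscape on four points, with a unique global minimiser, which has the following property. For $0<\alpha\le1/2$ and $a\in[0,1]$, there are $c,C>0$ such that, at any time $t$ for which $C\le N_t\le c\,\beta_t^{1/p}$, we have
\[
\EE\Big[2^{N_t\hmu_t[\cM(U)]}\Big]\le C,\qquad\text{and in particular}\qquad\EE\big[\hmu_t[\cM(U)]\big]\le\frac C{N_t}.
\]
\end{theorem}

This covers all the schedules of \cite{LM}. With a fixed population, the algorithm therefore fails on this landscape, and in the long run almost all of a large swarm is in the wrong well. For $a=0$ we also obtain the exact order of the time at which propagation of chaos breaks down (Corollary \ref{corchaos}).

We turn to the continuous setting of \cite{BMV}. Let $M$ be a smooth, compact and connected Riemannian manifold without boundary, of dimension $d\ge1$, with Riemannian probability $\ell$, and let $U\in C^2(M)$. Now $m\in(0,1)$ in \eqref{phi}, and the mean-field equation is
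\[
\partial_t\rho=\Delta\big(\rho D(\rho)\big)+\beta_t\dive(\rho\nabla U),\qquad D(r)\df\frac1r\int_0^rs\varphi''(s)\,ds.
\]
Its convergence is established in \cite{BMV} when $M$ is a circle. For the particles we use a kernel estimate of the density and a growing population, in the spirit of the implementation sketched there. Fix a smooth even function $k\ge0$ supported in $[-1,1]$, with $k(0)>0$, and for small $h>0$ put
\[
K_h(x,y)\df\frac{k(\dist(x,y)/h)}{\int k(\dist(x,z)/h)\,\ell(dz)},\qquad K_h\mu(x)\df\int K_h(x,y)\,\mu(dy).
\]
Between births, the particles $X_1,\dots,X_{N_t}$, whose empirical measure is $\hmu$, follow the generator
\begin{equation}\label{genM}
\sum_i\Big(D\big(K_{h_t}\hmu(x_i)\big)\Delta_{x_i}-\beta_t\nabla U(x_i)\cdot\nabla_{x_i}\Big).
\end{equation}
Since $K_h\hmu(x_i)\ge K_h(x_i,x_i)/N_t>0$, its coefficients are Lipschitz and the process is well defined. The initial positions are independent with law $\ell$. When $N_t$ increases, a uniformly chosen particle is duplicated.

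\begin{theorem}\label{thC}
Let $m\in(0,1)$. There are $\alpha_0>0$, depending only on $d$ and $m$, and $C$, depending only on $M,k,m$ and a bound on $\|U\|_{C^2}$, such that the following holds. Take $0<\alpha\le\alpha_0$, $t_0\ge C$ and
\[
\beta_t\df(t_0+t)^\alpha-t_0^\alpha,\qquad h_t\df(t_0+t)^{-1/(4d+8)},\qquad N_t\df\lfloor(t_0+t)^{2d+2}\rfloor.
\]
Then, with probability at least $1-\exp(-t_0^{1/4})$,
\[
\forall\,t\ge0,\qquad\hmu_t[U]-\min_MU\ \le\ C\,(1+\beta_t)^{-2/(d+2)}.
\]
\end{theorem}

Nothing is assumed about the critical points of $U$. The time and the population needed for an accuracy $\epsilon$ are polynomial in $1/\epsilon$, with exponents that do not depend on the energy barriers.

To our knowledge, these are the first convergence results for the particle systems of \cite{BMV,LM}. The later works on density-dependent temperatures by Huang and Malik \cite{HM} and Aubert \cite{Aubert} prove convergence at the mean-field level, the first at fixed $\beta$ and the second after adding a control field. Particle approximations of nonlinear diffusions go back to Oelschl\"ager \cite{Oel} and, for density-dependent noise, to Jourdain and M\'el\'eard \cite{JM}; see also Chen, Holzinger and Huo \cite{CHH}. They hold on bounded time intervals. A critical population size was found by Cerf \cite{Cerf} for genetic algorithms, but there it is finite and the cooling is logarithmic. Other ways around energy barriers use non-local information: birth and death rates in Lu, Lu and Nolen \cite{LLN}, a consensus point in Fornasier, Klock and Riedl \cite{FKR}, or the value of $\min U$ in Bena\"im and Miclo \cite{BM}.

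The plan is as follows. Section 2 expresses the jump rates through currents and a chemical potential. Section 3 builds, for fixed $N$ and $\beta$, one Lyapunov function on each side of the threshold. Section 4 lets $N$ and $\beta$ vary and proves Theorems \ref{thA} and \ref{thB}. Section 5, which can be read independently, proves Theorem \ref{thC}.

\section{Presentation of the problem}

In this section and the next one, $N\ge1$, $\beta\ge1$ and $a\in[0,1]$ are fixed. The constants $c,C>0$ depend only on the landscape and on $m$, and may change from line to line. We assume without loss of generality that $\min U=0$ and that $U$ is not constant. The parameter that separates the two regimes is
\[
\lambda\df N\beta^{-1/p}.
\]

\subsection{Jump rates and currents}

Write $x\sim y$ when $x\neq y$ and $\Lambda(x,y)\df\ell(x)L(x,y)>0$. A configuration is described by its occupation numbers $n=(n_x)_{x\in V}$. Put
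\[
r_x\df n_x/\ell(x),\qquad\Theta(x,y)\df N\beta\,\theta(r_x/N,r_y/N).
\]
Let $R(x,y)$ be the total rate at which a particle jumps from $x$ to $y$, and let $\cL$ be the generator of $n$. By \eqref{genL} and \eqref{genQ}, $R=(1-a)J_++aR^Q$, where
\begin{align*}
J(x,y)&\df\Lambda(x,y)\big[r_x-r_y+\Theta(x,y)(U(x)-U(y))\big],\\
R^Q(x,y)&\df\Lambda(x,y)\big[r_x+\Theta(x,y)(U(x)-U(y))_+\big].
\end{align*}
The current $J(x,y)$ equals $R^Q(x,y)-R^Q(y,x)$, and one of these two rates contains no $\Theta$ term. Hence $S(x,y)\df a\min(R^Q(x,y),R^Q(y,x))$ is symmetric and
\begin{equation}\label{rates}
R=J_++S\le R^Q,\qquad0\le S(x,y)\le a\,\Lambda(x,y)\,(r_x\vee r_y).
\end{equation}

\begin{lemma}\label{lemtheta}
For $0<t\le s$, we have $\frac12\min(st^p,1)\le\theta(s,t)\le p\,st^p$. Consequently,
\begin{equation}\label{Theta}
c\,(r_x\vee r_y)\Big(\frac{r_x\wedge r_y}\lambda\Big)^p\le\Theta(x,y)\le p\,(r_x\vee r_y)\Big(\frac{r_x\wedge r_y}\lambda\Big)^p.
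\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $t<s$. The number $1/\theta(s,t)$ is the mean of $\varphi''$ over $[t,s]$, and $r^{-p-1}\le\varphi''(r)\le r^{-p-1}+1$. With $z=t/s$, the mean of $r^{-p-1}$ is $\frac1{pst^p}\frac{1-z^p}{1-z}$, and the last fraction lies in $[1,p]$. This gives the first claim. The second follows because $r_x/N\le1/\min\ell$.
\end{proof}

\subsection{The chemical potential}

Define
\[
v(r)\df\frac{\varphi'(r/N)-1/p}\beta,\qquad u_x\df U(x)+v(r_x),
\]
with $v(0)=-\infty$. From \eqref{phi},
\begin{equation}\label{v}
-\frac1p\Big(\frac\lambda{r_x}\Big)^p\le v(r_x)\le\frac1{\beta\min\ell},\qquad\text{with equality on the left if }r_x\le N.
\end{equation}

\begin{lemma}\label{lemJ}
Let $x\sim y$, $n_x\ge1$ and $u_x\ge u_y$. Then $J(x,y)\ge0$. If moreover $u_x\ge0$, then
\[
r_x\ge c\lambda\qquad\text{and}\qquad J(x,y)\ge c\,(r_x\vee r_y)\min(u_x-u_y,1).
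\]
\end{lemma}

\begin{proof}
We have $J(x,y)=\Lambda(x,y)r_x$ if $n_y=0$. Otherwise $J(x,y)=\Lambda(x,y)\Theta(x,y)(u_x-u_y)$, by the definition of $\theta$. This gives the sign.

Since $\beta\ge1$, we have $\frac1p(\lambda/r)^p\le\max(-v(r),1)$ for all $r>0$. If $u_x\ge0$, then $-v(r_x)\le\max U$, so $r_x\ge c\lambda$. Also $-v(r_y)\le\max U+u_x-u_y$. When $n_y\ge1$, \eqref{Theta} thus gives $\Theta(x,y)\ge c(r_x\vee r_y)/(1+u_x-u_y)$, and the bound on $J$ follows. When $n_y=0$ it is immediate.
\end{proof}

\section{The time-homogeneous situation}

\subsection{A Lyapunov function for large $\lambda$}

Let $W\df\sum_{x\notin\cM(U)}n_x$ be the number of misplaced particles. Let $8\zeta$ be the least positive value of $U$, and put $K\df\zeta^{-1/p}$. Call a site $x$ \emph{heavy} if $r_x>K\lambda$, and \emph{light} otherwise. Take $\beta$ so large that $K\lambda\le N$ and $1/(\beta\min\ell)\le\zeta$. Then by \eqref{v},
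\begin{equation}\label{levels}
u_x\le\zeta\ \text{ if }x\in\cM(U),\qquad u_x\ge7\zeta\ \text{ if $x$ is heavy and }x\notin\cM(U).
\end{equation}

We are going to count the particles that lie above the level $4\zeta$ of the chemical potential. This is similar to the entropies adapted to stationary states of Audusse and Perthame \cite{AP}. The count has to be smoothed with some care, because a site with about $\lambda$ particles may exchange them with a heavy neighbour at a rate of order $N$.

Fix $\bar N\ge N$ and put
\[
b\df\frac2\zeta\ln(2+a\bar N),\qquad\omega\df\frac1{2(e^{b\zeta/2}-1)}=\frac1{2+2a\bar N}.
\]
Let $G$ be the distribution function of $4\zeta+\xi_1+\xi_2$. Here $\xi_1$ and $\xi_2$ are independent with values in $[-\zeta/2,\zeta/2]$, the first is uniform, and the second has a density proportional to $e^{-b|z|}$. On that interval, the distribution function $G_2$ of $\xi_2$ satisfies $G_2'=b(\min(G_2,1-G_2)+\omega)$. Averaging over $\xi_1$, we get
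\begin{equation}\label{G}
G=0\text{ on }[-\infty,3\zeta],\qquad G=1\text{ on }[5\zeta,\infty),\qquad0\le G'\le\min\big(1/\zeta,\ b(G+\omega),\ b(1-G+\omega)\big).
\end{equation}
Define
\[
F(n)\df\lambda\sum_{x\in V}\int_0^{n_x/\lambda}G(\psi_x(z))\,dz,\qquad\psi_x(z)\df\Big(U(x)-\frac1p\Big(\frac{\ell(x)}z\Big)^p\Big)_+.
\]
Each $\psi_x$ is non-decreasing and $C$-Lipschitz. The integrand vanishes if $x\in\cM(U)$, and otherwise equals $1$ for $z\ge K\ell(x)$. Therefore
\begin{equation}\label{Fprop}
W-K\lambda\le F\le W,\qquad-K\le\partial_\lambda F\le0,
\end{equation}
where the derivative is taken with $n$ and $\bar N$ fixed. For fixed $\lambda$, adding a particle increases $F$ by a number in $[0,1]$.

\begin{proposition}\label{propA}
There are constants $\kappa\in(0,1]$ and $c_1,C>0$ such that, if $\beta\ge C$ and $\lambda\ge C\ln(2+a\bar N)$, the function $\Psi\df\exp(\kappa(F-K\lambda))$ satisfies
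\[
\cL\Psi\le c_1\lambda\,(2-\Psi).
\]
\end{proposition}

The proof rests on an estimate for a single edge. Let $x\sim y$ be two sites that are not both empty, labelled so that $u_x\ge u_y$. By \eqref{rates} and Lemma \ref{lemJ}, the jump $x\to y$ has rate $J+S$ and the jump $y\to x$ has rate $S$, where $J=J(x,y)\ge0$ and $S=S(x,y)$. Let $-\delta^-$ and $\delta^+$ be the corresponding increments of $F$. If $n_y=0$, then $S=0$ and we set $\delta^+\df\delta^-$. The contribution of the edge to $\cL\Psi/(\kappa\Psi)$ is
\[
\Gamma\df\kappa^{-1}\big[(J+S)(e^{-\kappa\delta^-}-1)+S(e^{\kappa\delta^+}-1)\big].
\]

\begin{lemma}\label{lemedge}
Let $\delta\df G(u_x)-G(u_y)\ge0$. There are constants $c,C$, independent of $\kappa$, such that if $\kappa\le c$ and $b/\lambda\le c\kappa$, then
\[
\Gamma\le-\tfrac12J\,(\delta-C/\lambda)_++C(1+\kappa\lambda).
\]
\end{lemma}

\begin{proof}
Put $\tilde u_z\df\psi_z(n_z/\lambda)$. For a light site, $\tilde u_z=(u_z)_+$. For a heavy site, $u_z$ and $\tilde u_z$ are both at most $\zeta$ or both at least $7\zeta$. In all cases $G(\tilde u_z)=G(u_z)$. By the mean value theorem,
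\[
\delta^\pm=G(u_x^\pm)-G(u_y^\pm)\quad\text{for some numbers with}\quad|u_z^\pm-\tilde u_z|\le C/\lambda\le\zeta.
\]
The last inequality holds because $b\ge2\zeta^{-1}\ln2$, so that $\lambda$ is large. In particular $|\delta^\pm|\le1$ and $|\delta^\pm-\delta|\le C/\lambda$. We use $e^z-1\le z+z^2$ for $|z|\le1$, and distinguish three cases.

\emph{Case 1: both sites are light.} Then $J+S\le C\lambda$ by \eqref{rates} and \eqref{Theta}. Hence
\[
\Gamma\le-(J+S)\delta^-+S\delta^++\kappa(J+2S)\le-J\delta+C(1+\kappa\lambda).
\]

\emph{Case 2: $u_x\le2\zeta$ or $u_y\ge6\zeta$.} The four numbers $u_z^\pm$ are all at most $3\zeta$, or all at least $5\zeta$. So $\delta=\delta^\pm=0$ and $\Gamma=0$.

\emph{Case 3: $u_x>2\zeta$, $u_y<6\zeta$ and one site is heavy.} If $x$ is heavy, then $u_x\ge7\zeta$ and $\delta^\pm=1-G(u_y^\pm)$. If $y$ is heavy, then $u_y\le\zeta$ and $\delta^\pm=G(u_x^\pm)$. In both situations $\delta^\pm\ge0$ and $u_x-u_y\ge\zeta$. Lemma \ref{lemJ} and \eqref{rates} then give $S\le CJ$. By \eqref{G}, the functions $\ln(G+\omega)$ and $\ln(1-G+\omega)$ are $b$-Lipschitz, so
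\[
\delta^++\omega\le e^{Cb/\lambda}(\delta^-+\omega)\le(1+\kappa)(\delta^-+\omega).
\]
It follows that, for small $\kappa$,
\begin{align*}
\Gamma&\le-(1-\kappa)(J+S)\delta^-+(1+\kappa)S\delta^+\\
&\le-(1-\kappa)J\delta^-+4\kappa S\delta^-+2S\omega\ \le\ -\tfrac12J\delta^-+2S\omega.
\end{align*}
Finally $\delta^-\ge(\delta-C/\lambda)_+$ and $S\omega\le CaN\omega\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Let $\mathcal H$ be the set of configurations with a heavy site outside $\cM(U)$. For such a configuration, join that site to $\cM(U)$ by a simple path. By \eqref{levels}, $G(u)$ goes from $1$ to $0$ along the path, so one of its edges has $\delta\ge1/|V|$. On this edge, \eqref{G} gives $u_x\ge3\zeta$ and $u_x-u_y\ge\zeta/|V|$. Hence $J\ge c\lambda$ by Lemma \ref{lemJ}. Summing Lemma \ref{lemedge} over all edges, we obtain for large $\lambda$
\[
\cL\Psi\le\kappa\Psi\,\big(-2c_0\lambda\un_{\mathcal H}+C(1+\kappa\lambda)\big),
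\]
with $c_0>0$ and $C$ independent of $\kappa$. Choose $\kappa$ small and then $\lambda/\ln(2+a\bar N)$ large, so that Lemma \ref{lemedge} applies and $C(1+\kappa\lambda)\le c_0\lambda$. Outside $\mathcal H$ we have $F\le W\le K\lambda$, hence $\Psi\le1$. The result follows with $c_1=\kappa c_0$.
\end{proof}

\subsection{A Lyapunov function for small $\lambda$}

The landscape of Theorem \ref{thB} is the path $V=\{1,2,3,4\}$, with
\begin{equation}\label{land}
\begin{gathered}
U=(0,2,2,1),\qquad\ell=\frac{(1,1,\sigma,\sigma)}{2+2\sigma},\\
L(1,2)=L(2,1)=L(3,4)=L(4,3)=1,\qquad L(2,3)=\sigma\tau,\qquad L(3,2)=\tau.
\end{gathered}
\end{equation}
Put $B\df2^{p+3}$. As $p>1$, we can fix $\sigma\in(0,1)$ such that
\begin{equation}\label{sigma}
48B\sigma^p\le\frac\sigma{16(p+1)}.
\end{equation}
The number $\tau>0$ is chosen below and depends only on $p$. Write
\[
Z\df n_1+n_2,\qquad Y\df n_3+n_4,\qquad\epsilon\df\tfrac12(\ell(1)\lambda)^p,\qquad\epsilon'\df(\ell(3)\lambda)^p=2\sigma^p\epsilon.
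\]

The mechanism is the following. When $\lambda$ is small, the particles of a well form a cluster at its bottom, which loses them one at a time. The rate of loss depends on the shape of the well and not on its height. It is of order $\tau\sigma\epsilon$ on the left and $\tau\sigma^p\epsilon$ on the right, so the right well wins.

\begin{proposition}\label{propB}
If $\tau$ is small enough, there are $c,C>0$ such that for $N\ge C$ and $\epsilon\le1$, some function $\Psi$ satisfies
\[
2^{Z-1}\le\Psi\le C\,2^Z,\qquad\cL\Psi\le c\,\epsilon^2(C-\Psi).
\]
Moreover $\Psi$ depends only on $n$ and $\epsilon$, and it is a polynomial in $\epsilon$ with non-negative coefficients.
\end{proposition}

We follow the perturbed test function method (see \cite{EK}) and add correctors to a function of $Z$. Let $\cA$ be the part of $\cL$ made of the jumps on the edges $\{1,2\}$ and $\{3,4\}$. These jumps preserve $Z$ and $Y$. Put $e_1\df1$ and $e_j\df\epsilon$ for $j\ge2$, and define
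\begin{align*}
g_1&\df\begin{cases}\epsilon/2&\text{if }(n_3,n_4)=(1,0),\\ \un_{n_2=0}\,e_Z/Z&\text{otherwise,}\end{cases}&&\text{for }Z\ge1,\\
g_2&\df\un_{Y\ge2}\Big(\un_{n_4=0}+B\epsilon'\sum_{j=n_4+1}^Y\big(j^{-p}+Y^{-1}\big)\Big),\\
g_3&\df\un_{n_4=0}+\epsilon\un_{n_4\le1}&&\text{for }Z=0.
\end{align*}
For $N\geq3$ we have $g_1\le e_Z$. Since $p>1$, we also have $|g_2-\un_{n_4=0}|\le C\epsilon$ when $Y\ge2$.

\begin{lemma}\label{lemcorr}
Assume $\epsilon\le1$, $N\ge5$ and $(N\ell(3))^{p+1}\ge N^2$. Then
\begin{align}
\sigma\tau\,\cA g_1&\le-\tfrac14\sigma\tau e_Z+(p+1)\big(R(2,3)+\tau n_3\un_{Y\ge2}\big)&&\text{if }Z\ge1,\label{g1}\\
\cA g_2&\le(4B\epsilon'-n_3)\un_{Y\ge2},\label{g2}\\
\cA g_3&\le\epsilon n_3&&\text{if }Z=0.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
We use $J\le R\le R^Q$, and the fact that $R(x,y)=L(x,y)n_x$ when $n_y=0$.

Consider $g_1$, first with $Y\ne1$. If $n_2=0$, then $\cA g_1=-e_Z$. If $n_2=1$, then \eqref{Theta} gives $R(2,1)\le1+p(Z-1)/\epsilon$, whence $\cA g_1\le p$. If $n_2\ge2$, then $\cA g_1=0$. In all three cases
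\[
\cA g_1\le-e_Z+(p+1)n_2.
\]
If $Y=1$, then $e_Z=\epsilon$ and the lone particle of the right well changes site within that well at rate $1$. When it is at $4$, this adds at most $\epsilon/2$ to the previous bound. When it is at $3$, we have $\cA g_1\le\epsilon/Z-\epsilon/2\le-\epsilon/4$. Now \eqref{g1} follows from $R(2,3)\ge J(2,3)=\sigma\tau n_2-\tau n_3$.

Consider $g_2$, with $Y\ge2$. If $n_4=0$, the jump $3\to4$ has rate $n_3$ and lowers $g_2$ by at least $1$. If $n_4\ge1$, then
\[
R(4,3)\le n_4,\qquad R(3,4)\ge n_3-n_4+I,\qquad I\df\ell(3)\Theta(3,4).
\]
By Lemma \ref{lemtheta} and the assumption on $N$,
\begin{equation}\label{I}
I\ge\frac1{2\epsilon'}\min\big((n_3\vee n_4)(n_3\wedge n_4)^p,\ N^2\big)\ge\frac{n_3}{4\epsilon'}\min(Y,n_4^p).
\end{equation}
The jump $4\to3$ contributes at most $\un_{n_4=1}+2B\epsilon'\le n_3+2B\epsilon'$. The jump $3\to4$ contributes at most
\[
(n_4-I)B\epsilon'\big((n_4+1)^{-p}+Y^{-1}\big)\le2B\epsilon'-2^{-p-2}Bn_3=2B\epsilon'-2n_3.
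\]
This proves \eqref{g2}.

Finally let $Z=0$. Clearly $\cA g_3\le0$ if $n_4=0$ or $n_4\ge3$. If $n_4=1$, then $\cA g_3\le1-\epsilon I\le0$, by \eqref{I} and $\epsilon'\le\epsilon$. If $n_4=2$, then $\cA g_3\le2\epsilon\le\epsilon n_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
The assumptions of Lemma \ref{lemcorr} hold for large $N$, as $p>1$. Set
\[
d_1\df2\epsilon,\qquad d_j\df2^j\quad(2\le j\le N-1),\qquad d_N\df\sigma^p\epsilon2^N,\qquad d_0\df d_{N+1}\df0,
\]
and
\[
\Psi\df1+\sum_{j=1}^Zd_j+\tau H,\qquad H\df\begin{cases}\dfrac{\sigma d_Z}{2(p+1)}\,g_1+3d_{Z+1}\,g_2&\text{if }Z\ge1,\\[2mm]12g_3+16\epsilon g_2&\text{if }Z=0.\end{cases}
\]
The bounds on $\Psi$ and its dependence on $\epsilon$ are clear.

We claim that a jump on the edge $\{2,3\}$ between the levels $Z=j-1$ and $Z=j$ changes $H$ by at most $Cd_j$, with $C$ depending only on $p$ and $\sigma$. For $2\le j\le N-1$, we have $H\le C2^j$ on both levels. For $j=N$, we have $g_2=0$ and $g_1\le\epsilon$ on both levels. For $j=1$, we have $|H-12\un_{n_4=0}|\le C\epsilon$ on both levels, and the jump leaves $n_4$ unchanged.

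Fix $\tau\le1/(2C)$. Since $R(3,2)\le\tau n_3$, the claim gives
\[
\cL\Psi\le-\tfrac12d_ZR(2,3)+2\tau d_{Z+1}n_3+\tau\cA H.
\]
For $Z\ge1$, insert \eqref{g1} and \eqref{g2}. The terms in $R(2,3)$ cancel. When $Y\ge2$ we have $d_Z\le d_{Z+1}$, so the terms in $n_3$ have a non-positive sum. There remains
\[
\tau^{-1}\cL\Psi\le-\frac{\sigma d_Ze_Z}{8(p+1)}+12B\epsilon'd_{Z+1}\un_{Y\ge2}+2d_N\un_{Y=1}.
\]
For $1\le Z\le N-1$, we have $d_Ze_Z=\epsilon2^Z$, and the positive terms are at most $48B\sigma^p\epsilon2^Z$. For $Z=N$ they vanish, and $d_Ne_N=\sigma^p\epsilon^22^N$. By \eqref{sigma}, we get $\cL\Psi\le-c\epsilon^22^Z$ whenever $Z\ge1$. For $Z=0$, \eqref{g2} and \eqref{g3} give
\[
\tau^{-1}\cL\Psi\le4\epsilon n_3+12\epsilon n_3+16\epsilon(4B\epsilon'-n_3)\le64B\epsilon^2.\qedhere
\]
\end{proof}

\section{The time-inhomogeneous situation}

We return to the schedules \eqref{sched}, and constants may now also depend on $t_0,\alpha,\gamma$. Write $\lambda_s\df N_s\beta_s^{-1/p}$, and let $\cL_s$ be the generator and $n(s)$ the configuration at time $s$. For $t\ge C$,
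\begin{equation}\label{dyadic}
\forall\,s\in[t/2,t],\qquad cN_t\le N_s\le N_t,\qquad c\beta_t\le\beta_s\le\beta_t,\qquad0\le\dot\beta_s\le C\beta_s/t.
\end{equation}

\subsection{Convergence and its failure}

Both theorems only use the dynamics on $[t/2,t]$, through the next lemma.

\begin{lemma}\label{lemgron}
For each $C_1\ge2$ there is $C_2$, depending only on $C_1$ and $\gamma$, with the following property. Let $t\ge1$ and $A\ge C_2N_t/t$. Let $(\Psi_s)_{s\in[t/2,t]}$ be non-negative functions of the configuration, of class $C^1$ in $s$ between births. Assume that $\Psi_{t/2}\le C_1^{N_t}$, that a birth multiplies $\Psi_s(n(s))$ by at most $C_1$, and that between births
\[
(\partial_s+\cL_s)\Psi_s\le A(C_1-\Psi_s).
\]
Then $\EE[\Psi_t(n(t))]\le C_2$.
\end{lemma}

\begin{proof}
Put $\chi(s)\df C_1^{N_t-N_s}e^{-A(t-s)}$. Dynkin's formula and Gronwall's inequality, applied between successive births, give
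\[
\EE[\Psi_t(n(t))]\le\chi(t/2)\,C_1^{N_t}+AC_1\int_{t/2}^t\chi(s)\,ds.
\]
We have $N_t-N_s\le1+4\gamma N_t(t-s)/t$. If $C_2\ge(8\gamma+4)\ln C_1$, then $\chi(s)\le C_1e^{-A(t-s)/2}$, and the right-hand side is at most $C_1+2C_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For $s\in[t/2,t]$, let $\Psi_s$ be the function of Proposition \ref{propA} with $\lambda=\lambda_s$ and $\bar N=N_t$. The proposition applies by \eqref{enough} and \eqref{dyadic}. Between births, \eqref{Fprop} gives, for large $t$,
\[
\partial_s\Psi_s\le2\kappa K|\dot\lambda_s|\Psi_s\le Ct^{-1}\lambda_s\Psi_s\le\tfrac12c_1\lambda_s\Psi_s.
\]
Hence $(\partial_s+\cL_s)\Psi_s\le\frac12c_1\lambda_s(4-\Psi_s)\le A(C_1-\Psi_s)$, with $A=c\lambda_t$ and a constant $C_1\ge e$.

At a birth, the increase of $\lambda$ lowers $\Psi$, and the new particle multiplies it by at most $e$. Also $\Psi_{t/2}\le e^{N_t}$. Finally, $At/N_t=ct\beta_t^{-1/p}$ tends to infinity with $t$, since $\alpha<p$. Lemma \ref{lemgron} and \eqref{Fprop} now yield
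\[
\EE\big[e^{\kappa W(n(t))}\big]\le C_2e^{2\kappa K\lambda_t}\le e^{C\lambda_t}.
\]
As $W(n(t))=N_t\hmu_t[V\setminus\cM(U)]$, Markov's inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take the landscape \eqref{land}. For suitable constants, the condition $C\le N_t\le c\beta_t^{1/p}$ forces $t$ to be large. By \eqref{dyadic}, it also ensures that Proposition \ref{propB} applies at each $s\in[t/2,t]$. Call $\Psi_s$ the resulting function.

Between births $\epsilon$ decreases, so $\partial_s\Psi_s\le0$. Thus $(\partial_s+\cL_s)\Psi_s\le A(C_1-\Psi_s)$ with $A=c\lambda_t^{2p}$. The conditions on births and on $\Psi_{t/2}$ follow from $2^{Z-1}\le\Psi\le C2^Z$. Since $\alpha\le1/2$, we have $At/N_t=cN_t^{2p-1}t/\beta_t^2\ge cN_t$, which is large. Lemma \ref{lemgron} gives $\EE[2^{Z(n(t))}]\le C$, and $N_t\hmu_t[\cM(U)]=n_1(t)\le Z(n(t))$.
\end{proof}

\subsection{Critical population and propagation of chaos}

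The two theorems immediately identify the critical growth exponent of the population.

\begin{cor}
Let $0<\alpha\le1/2$ and $a\in[0,1]$.
\begin{enumerate}
\item[(i)] If $\gamma>\alpha/p$, then $\EE[\hmu_t[V\setminus\cM(U)]]=O(t^{-\alpha/p})$ on every landscape. The same holds if $\gamma=\alpha/p$, $a=0$ and $N_0$ is large enough for the landscape.
\item[(ii)] If $0<\gamma<\alpha/p$, then $\EE[\hmu_t[\cM(U)]]=O(t^{-\gamma})$ on the landscape \eqref{land}.
\end{enumerate}
\end{cor}

They also tell for how long a swarm of fixed size follows the mean-field equation. We normalise the total variation distance so that its maximum is $1$.

\begin{cor}\label{corchaos}
Let $\gamma=0$, $N_0=N$, $a=0$ and $0<\alpha\le(p-1)/(2p)$. Let the initial positions be independent with a positive law $\mu_0$, and let $(\mu_t)$ solve \eqref{mf}. On every landscape with a unique global minimiser, there is $c>0$ such that
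\[
\lim_{N\to\infty}\ \sup_{t\le cN^{p/\alpha}}\EE\|\hmu_t-\mu_t\|_{\rm TV}=0.
\]
On the landscape \eqref{land}, there is also $C$ such that
\[
\lim_{N\to\infty}\ \inf_{t\ge CN^{p/\alpha}}\EE\|\hmu_t-\mu_t\|_{\rm TV}=1.
\]
\end{cor}

\begin{proof}
By \cite{LM}, $\mu_t$ stays positive and $\mu_t[\cM(U)]\to1$. The second claim thus follows from Theorem \ref{thB}.

For the first, fix a large $T$. The drift of $\hmu_t$ is the vector field of \eqref{mf}, which is Lipschitz near the compact curve $(\mu_t)_{t\le T}$. Its martingale part has variance $O(1/N)$ on $[0,T]$. By Gronwall's inequality, as in \cite[Chapter 11]{EK}, the supremum over $[0,T]$ tends to $0$. For $T\le t\le cN^{p/\alpha}$, the uniqueness of the minimiser and Theorem \ref{thA} give
\[
\EE\|\hmu_t-\mu_t\|_{\rm TV}\le C\beta_T^{-1/p}+C/N+\sup_{s\ge T}\mu_s[V\setminus\cM(U)].
\]
Let $N\to\infty$ and then $T\to\infty$.
\end{proof}

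\section{The case of compact manifolds}

To prove Theorem \ref{thC}, we show that the swarm stays close to a slowly moving equilibrium. The minimiser of $\mathcal U_{\beta_t}$ is not accurate enough for this purpose: our bound on the bias of the kernel is of order $h$, whereas we need a precision $h^{d+2}$ in a weak norm to control the diffusion coefficients. We therefore first construct exact equilibria of the smoothed equation.

\subsection{Notation and preliminary bounds}

Write $s\df t_0+t$ and drop the index $t$ from $\beta$, $h$ and $N$. Write $K$ for the Markov operator with kernel $K_h$, and $K^*$ for its adjoint. Norms and the scalar product $\langle\cdot,\cdot\rangle$ refer to $\ell$. Constants $c,C$ depend only on $M,k,m$ and a bound on $\|U\|_{C^2}$.

The symbol $\Pi$ stands for a quantity $Cs^{q\alpha}\ge1$, where $q\ge0$ depends only on $d$ and $m$. It may change from one occurrence to the next. Only finitely many of them occur, and their $C$ and $q$ depend neither on $\alpha\le1$ nor on $t_0$. We can thus choose $\alpha_0$, and then the lower bound on $t_0$, so that
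\begin{equation}\label{conv}
\text{every $\Pi$ is at most }h^{-1/8}\le s^{1/8},\text{ and $h$ is as small as we need.}
\end{equation}

In normal coordinates, one sees that the denominator of $K_h$ is of order $h^d$ and independent of $x$ up to a factor $1+O(h)$. Hence $|K^*1-1|\le Ch$, and the usual bounds on mollifiers hold:
\begin{equation}\label{K}
\begin{gathered}
|\nabla_{x,y}K_h|\le Ch^{-d-1},\qquad\int|\partial_hK_h(x,y)|\,\ell(dy)\le C/h,\\
\|Kf-f\|_q+\|K^*f-f\|_q\le Ch\|f\|_{W^{1,q}}\qquad(q=2,\infty).
\end{gathered}
\end{equation}

Let $\eta\df(\varphi')^{-1}(c_\beta-\beta U)$, where $c_\beta$ is chosen so that $\int\eta\,d\ell=1$. By convexity, $\eta$ minimises $\mathcal U_\beta$ among probability densities. It takes the value $1$ somewhere, so $|\varphi'(\eta)|\le\beta\osc U$. The derivative of $(\varphi')^{-1}$ is Lipschitz with values in $(0,1]$, and $dc_\beta/d\beta$ is a weighted mean of $U$. Therefore
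\[
1/\Pi\le\eta\le\Pi,\qquad\|\eta\|_{W^{2,\infty}}\le\Pi,\qquad\|\partial_t\eta\|_\infty\le\Pi/s.
\]

We have $D(r)=r^{m-1}/m$ for $r\le1$, and $D(r)=r/2+(1/m-1/2)/r$ for $r\ge1$. So $D$ and $D'$ are bounded by $\Pi$ and $\Pi$-Lipschitz on $[\frac12\min\eta,2\max\eta]$. Moreover $D+rD'=r\varphi''$ and $D-r|D'|\ge\min(1,1/r)$. The functions $A\df D(\eta)$ and $B\df\eta D'(\eta)$ thus have $W^{1,\infty}$ norms at most $\Pi$, and
\begin{equation}\label{AB}
A-|B|\ge1/\Pi,\qquad-\beta\nabla U=(A+B)\nabla\ln\eta.
\end{equation}

For a centred $w\in L^2$, let $\phi_w$ be the centred solution of $-\dive(\eta\nabla\phi_w)=w$, and put $\|w\|_*^2\df\int\eta|\nabla\phi_w|^2d\ell$. This is the linearisation at $\eta$ of the Wasserstein metric, see Otto \cite{Otto}. We have
\begin{equation}\label{ell}
\Delta\phi_w=-w/\eta-\nabla\ln\eta\cdot\nabla\phi_w,\qquad\|w\|_*+\|\phi_w\|_{H^2}\le\Pi\|w\|_2.
\end{equation}
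The bound follows from the Poincar\'e inequality for $\ell$ and the $H^2$ estimate for $\Delta$.

\subsection{Stationary densities of the smoothed equation}

Let $Pf\df f-\int f\,d\ell$ and $\cT w\df\Delta^{-1}\dive(w\nabla U)$, where $\Delta^{-1}$ takes centred values. By elliptic regularity, $\cT$ is bounded from $L^{2d}$ to $W^{1,2d}$, which embeds compactly in $C(M)$. Define
\[
\cF(\rho)\df P\big(\rho D(K\rho)\big)+\beta\cT\rho,\qquad\cS w\df P(Aw+BKw)+\beta\cT w.
\]
Then for $\phi\in H^2$,
\begin{equation}\label{weak}
\langle\Delta\phi,\cF(\rho)\rangle=\int\big(D(K\rho)\Delta\phi-\beta\nabla U\cdot\nabla\phi\big)\rho\,d\ell.
\end{equation}

\begin{proposition}\label{propstat}
There is a $C^1$ curve $(\rho_t)_{t\ge0}$ of probability densities in $C(M)$ such that $\rho_0=1$ and, at each time $t$,
\[
\cF(\rho_t)=0,\qquad\|\rho_t-\eta\|_\infty\le\Pi h,\qquad\|\partial_t\rho_t\|_\infty\le\Pi/s.
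\]
\end{proposition}

Two lemmas are needed for the proof. Both serve again for the particles.

\begin{lemma}\label{lemlin}
Let $\rho,\rho'\in C(M)$ be such that $\rho'$, $K\rho'$ and $K\rho$ are uniformly within $2\sqrt h$ of $\eta$. Then for $q=2$ and $q=\infty$,
\[
\|\cF(\rho)-\cF(\rho')-\cS(\rho-\rho')\|_q\le\Pi\sqrt h\,\|\rho-\rho'\|_q.
\]
\end{lemma}

\begin{proof}
With $w=\rho-\rho'$, we have
\[
\rho D(K\rho)-\rho'D(K\rho')=D(K\rho)\,w+\Big(\rho'\int_0^1D'(K\rho'+zKw)\,dz\Big)Kw.
\]
The coefficients of $w$ and $Kw$ are within $\Pi\sqrt h$ of $A$ and $B$. Note that no uniform bound on $\rho$ itself is needed.
\end{proof}

\begin{lemma}\label{lemcoer}
For every centred $w\in L^2$,
\begin{equation}\label{coer}
\langle\Delta\phi_w,\cS w\rangle\le-\|w\|_2^2/\Pi.
\end{equation}
Moreover, $\cS$ is invertible on the space $C_0$ of centred continuous functions, and its inverse has norm at most $\Pi$.
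\end{lemma}

\begin{proof}
Put $f\df\nabla\ln\eta\cdot\nabla\phi_w$. By \eqref{AB} and \eqref{ell},
\begin{align*}
\langle\Delta\phi_w,\cS w\rangle&=-\langle w/\eta+f,\,Aw+BKw\rangle+\langle(A+B)f,w\rangle\\
&=-\langle w/\eta,\,Aw+BKw\rangle+\langle Bf-K^*(Bf),w\rangle.
\end{align*}
By \eqref{K} and \eqref{ell}, the last term is at most $\Pi h\|w\|_2^2$. Next, the inequality $2|w(x)w(y)|\le w(x)^2+w(y)^2$ and \eqref{K} give
\[
|\langle w/\eta,BKw\rangle|\le\frac12\int\Big(\frac{|B|}\eta+K^*\frac{|B|}\eta\Big)w^2\,d\ell\le\int\Big(\frac{|B|}\eta+\Pi h\Big)w^2\,d\ell.
\]
Now \eqref{coer} follows from $A-|B|\ge1/\Pi$ and \eqref{conv}.

Let $w\in C_0$. From \eqref{coer} and \eqref{ell} we get $\|w\|_2\le\Pi\|\cS w\|_\infty$. At a point where $|w|$ is maximal, $|Aw+BKw|\ge(A-|B|)\|w\|_\infty$. Hence
\begin{align*}
\|w\|_\infty&\le\Pi\big(\|\cS w\|_\infty+\|w\|_2+\|\cT w\|_\infty\big)\\
&\le\Pi\big(\|\cS w\|_\infty+\|w\|_{2d}\big)\le\Pi\big(\|\cS w\|_\infty+\|w\|_2^{1/d}\|w\|_\infty^{1-1/d}\big).
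\end{align*}
By Young's inequality, $\|w\|_\infty\le\Pi\|\cS w\|_\infty$. Finally, $\cS$ is a compact perturbation of the isomorphism $w\mapsto P(Aw)$ of $C_0$. Being injective, it is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propstat}]
Consider the map $w\mapsto w-\cS^{-1}\cF(\eta+w)$ on the closed ball of radius $\sqrt h$ in $C_0$. By the two lemmas, its Lipschitz constant is at most $\Pi\sqrt h\le1/2$. By \eqref{AB}, $\nabla(\eta D(\eta))=-\beta\eta\nabla U$, so
\[
\|\cF(\eta)\|_\infty=\big\|P\big(\eta D(K\eta)-\eta D(\eta)\big)\big\|_\infty\le\Pi h.
\]
The map thus sends the ball into itself, and its unique fixed point $w$ has norm at most $\Pi h$. Put $\rho_t\df\eta+w$. At $t=0$ we have $\beta=0$ and $\eta=K\eta=1$, so $\rho_0=1$.

The map $\cF$ is $C^1$ in $(t,\rho)$, and $\|\partial_t\cF(\rho_t)\|_\infty\le\Pi(\dot\beta+|\dot h|/h)\le\Pi/s$, the derivative being taken with $\rho$ fixed. Its differential in $\rho$ at $\rho_t$ is within $\Pi\sqrt h$ of $\cS$, so it has an inverse on $C_0$ of norm at most $\Pi$. The implicit function theorem and the uniqueness of the fixed point give the remaining claims.
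\end{proof}

\subsection{Convergence of the particle system}

We estimate a mollified empirical measure, following Oelschl\"ager \cite{Oel}. Negative Sobolev norms were used for a similar purpose by Bansaye, Moussa and Mu\~noz-Hern\'andez \cite{BMM}. The mollification is only a tool for the proof, and it takes place at the much finer scale $\epsilon\df s^{-2}$. Note that
\begin{equation}\label{scales}
\epsilon h^{-d-1}\le s^{-1},\qquad\epsilon^{-d}/N\le2s^{-2},\qquad h^{-d-1}s^{-1/4}=h.
\end{equation}

Embed $M$ smoothly in a Euclidean space. For a small vector $z$, let $\Phi_z(x)$ be the point of $M$ nearest to $x+z$. Then $\Phi_z$ is a diffeomorphism of $M$, within $C|z|$ of the identity in $C^2$. Let $\xi$ be a random vector with a smooth density supported in the unit ball. Integrating along the normal fibres, we see that $\Phi_{\epsilon\xi}(x)$ has a density $q(x,\cdot)\le C\epsilon^{-d}$, smooth in $\epsilon$ and in both points. The operator $Qf(x)\df\EE[f(\Phi_{\epsilon\xi}(x))]$ satisfies
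\begin{equation}\label{Q}
|\partial_\epsilon Qf|\le CQ|\nabla f|,\qquad|\nabla Qf|^2\le CQ(|\nabla f|^2)\le\Pi\epsilon^{-d}\int\eta|\nabla f|^2d\ell.
\end{equation}
Define
\[
\hrho\df\frac1N\sum_iq(X_i,\cdot),\qquad w\df\hrho-\rho_t,\qquad E_t\df\|w\|_*^2,\qquad T\df\inf\{t\ge0:E_t\ge s^{-1/2}\}.
\]

\begin{lemma}\label{lemito}
Before $T$ and between births, $E$ is a continuous semimartingale with drift at most $-E/\Pi+\Pi s^{-2}$. Its bracket grows at a rate at most $\Pi s^{-2}E$.
\end{lemma}

\begin{proof}
Write $\phi\df\phi_w$. Before $T$, by \eqref{K} and \eqref{scales},
\[
|Kw(x)|=\Big|\int\eta\,\nabla_yK_h(x,\cdot)\cdot\nabla\phi\,d\ell\Big|\le Ch^{-d-1}\sqrt E\le Ch.
\]
Also $|K_h\hmu(x)-K\hrho(y)|\le C\epsilon h^{-d-1}\le C/s$ whenever $\dist(x,y)\le C\epsilon$. Thus $K\hrho$ and $K_h\hmu$ are within $\Pi h$ of $\eta$. In particular the diffusion coefficients are at most $\Pi$, and Lemma \ref{lemlin} applies to the pair $(\hrho,\rho_t)$.

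The quantity $E$ is $C^1$ in time and smooth in the positions. Its gradient in $X_i$ is $\frac2N\nabla Q\phi(X_i)$, so the bound on the bracket follows from \eqref{Q} and \eqref{scales}. By It\^o's formula, the drift is $2I_1+I_2+I_3$, where
\begin{align*}
I_1&\df\hmu\big[D(K_h\hmu)\Delta Q\phi-\beta\nabla U\cdot\nabla Q\phi\big],\\
I_2&\df\frac2{N^2}\sum_iD(K_h\hmu(X_i))\sum_{j=1}^d\|\partial_jq(X_i,\cdot)\|_*^2,\\
I_3&\df2\dot\epsilon\,\hmu[(\partial_\epsilon Q)\phi]-2\langle\partial_t\rho_t,\phi\rangle-\int\partial_t\eta\,|\nabla\phi|^2d\ell,
\end{align*}
and $(\partial_j)$ is an orthonormal frame at $X_i$.

By duality, \eqref{Q} gives $\|\partial_jq(x,\cdot)\|_*^2\le\Pi\epsilon^{-d}$. Hence $I_2\le\Pi s^{-2}$. Put $\mathcal R\df s^{-1}(1+\|w\|_2)\|w\|_2$. Since $\|\hrho\|_2\le\|w\|_2+\Pi$, the bounds \eqref{ell} and \eqref{Q} and Proposition \ref{propstat} give $|I_3|\le\Pi\mathcal R$.

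For $I_1$, take a smooth function $f$, a vector $z$ with $|z|\le\epsilon$, and $y=\Phi_z(x)$. By the chain rule, the two expressions
\[
\big(D(K_h\hmu)\Delta-\beta\nabla U\cdot\nabla\big)(f\circ\Phi_z)(x)\qquad\text{and}\qquad\big(D(K\hrho)\Delta-\beta\nabla U\cdot\nabla\big)f(y)
\]
differ by at most $\Pi s^{-1}(|\nabla^2f|+|\nabla f|)(y)$. When $x$ has law $\hmu$ and $z=\epsilon\xi$, the point $y$ has density $\hrho$. Integrate, and let $f$ tend to $\phi$ in $H^2$. By \eqref{weak},
\[
|I_1-\langle\Delta\phi,\cF(\hrho)\rangle|\le\Pi s^{-1}\|\hrho\|_2\|\phi\|_{H^2}\le\Pi\mathcal R.
\]
As $\cF(\rho_t)=0$, Lemmas \ref{lemlin} and \ref{lemcoer} and \eqref{conv} give
\[
\langle\Delta\phi,\cF(\hrho)\rangle\le\langle\Delta\phi,\cS w\rangle+\Pi\sqrt h\,\|w\|_2^2\le-\|w\|_2^2/\Pi.
\]
The drift is therefore at most $-\|w\|_2^2/\Pi+\Pi\mathcal R+\Pi s^{-2}$. We conclude by Young's inequality and $E\le\Pi\|w\|_2^2$.
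\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $Y_t\df s^{1/2}E_t$, so that $Y<1$ before $T$ and $Y_T\ge1$ if $T<\infty$. By Lemma \ref{lemito} and \eqref{conv}, before $T$ both the drift of $Y$ and the rate of its bracket are at most $\Pi s^{-3/2}\le s^{-11/8}$.

Consider a birth at a time $t\le T$, which brings the population to $j=s^{2d+2}$. It changes $w$ by $w'\df(q(X_I,\cdot)-\hrho)/j$, where $I$ is a uniform index. This increment has conditional mean zero, and $\|w'\|_*^2\le\Pi\epsilon^{-d}/j^2=\Pi s^{-2}/j$. The jump of $Y$ is
\[
2s^{1/2}\langle\phi_w,w'\rangle+s^{1/2}\|w'\|_*^2.
\]
The first term is a martingale increment. Its square and the second term are both at most $\Pi s^{-3/2}/j\le s^{-11/8}/j$. The sum of these bounds over all births is at most $Ct_0^{-11/8}$.

Altogether,
\[
Y_{t\wedge T}\le Y_0+Ct_0^{-3/8}+M^{\rm c}_t+M^{\rm d}_t.
\]
Here $M^{\rm c}$ is a continuous martingale whose bracket is at most $Ct_0^{-3/8}$. The increments of the martingale $M^{\rm d}$ are bounded by deterministic numbers whose squares sum to at most $Ct_0^{-3/8}$. By the exponential martingale inequality and the maximal Azuma--Hoeffding inequality, each of the two reaches $1/5$ with probability at most $\exp(-ct_0^{3/8})$.

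At time $0$ we have $\eta=\rho_0=1$. The function $\EE[\hrho]$ is the density of $\Phi_{\epsilon\xi}(X_1)$, which is $1+O(\epsilon)$. Hence $\EE\|w\|_2^2\le C\epsilon^2+C\epsilon^{-d}/N\le Ct_0^{-2}$. Moving one particle changes $\|w\|_2$ by at most $C\epsilon^{-d/2}/N$. By McDiarmid's inequality,
\[
\PP[Y_0\ge1/5]\le\PP\big[\|w\|_2\ge ct_0^{-1/4}\big]\le\exp(-ct_0^{3/2}).
\]
For large $t_0$, we conclude that $\PP[T<\infty]\le\exp(-t_0^{1/4})$.

On the event $\{T=\infty\}$, at all times,
\[
\Big|\hmu_t[U]-\int U\eta\,d\ell\Big|\le C\epsilon+C\sqrt{E_t}+\Pi h\le s^{-\alpha}\le\frac1{1+\beta},
\]
by \eqref{conv}. It remains to bound $\int U\eta\,d\ell$, and we may assume $\beta\ge1$. Compare $\mathcal U_\beta(\eta)$ with the value of $\mathcal U_\beta$ at the uniform density on a ball of radius $r\le1$ centred at a minimiser of $U$. Since $0\le\varphi(z)\le C(1+z^2)$, this gives
\[
\beta\Big(\int U\eta\,d\ell-\min U\Big)\le C\beta r^2+Cr^{-d}.
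\]
The choice $r=\beta^{-1/(d+2)}$ completes the proof.
\end{proof}

\section{Conclusion}

Polynomial cooling survives the passage from the mean-field equations to the particle systems, on every finite landscape and on every compact manifold, provided that the population grows as the temperature falls. On finite sets the required order is $\beta_t^{1/(1-m)}$. Below it, the limits of large time and large population need not commute, and the swarm can select a wrong well. These results compare the swarm with simulated annealing; we claim no gain over an exhaustive search of the state space.

Some questions remain. For $a>0$, Theorems \ref{thA} and \ref{thB} differ by a logarithm, and we do not know whether it is necessary. On manifolds we made no attempt to optimise the exponents. Our proof there also needs a uniform start and leaves a small probability of failure. Almost sure convergence from an arbitrary configuration, and the sharp relation between $N_t$, $h_t$ and $\beta_t$, are open.

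\end{document}
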